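# Hopf characterization of two-dimensional Floquet topological insulators with any number of bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that each winding number of a two-dimensional Floquet topological insulator is the Hopf invariant of a single observable map to the Bloch sphere, for any number of bands. The map is the polarization of a probe coupled to two orbitals while the first part of the drive, up to a time $t$, is repeated. In the space of quasimomentum and $t$, its preimages are closed curves whose linking number equals the winding number of the probed gap. No return map, band flattening, symmetry or separate measurement of Chern numbers is needed. The one condition on the drive, the absence of dark resonances, can always be met by adding an arbitrarily weak intracell kick. We also prove that the construction is minimal. One port does not suffice, two ports on the unmodified drive do not suffice for four or more bands, and no pointwise construction has an exceptional set of higher codimension.

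*Introduction –* A periodically driven lattice in two dimensions carries one winding number for each quasienergy gap. This integer counts the chiral edge modes in the gap and can be nonzero when all Chern numbers vanish [1,2]. Building on the links found in quench dynamics [3,4], Ünal, Eckardt and Slager [5] showed that for two bands each winding number is a Hopf invariant of the micromotion, and hence a linking number. Their identity applies once the evolution has been closed by a return map. To observe it, they proposed to flatten the bands, double the period and add a separate measurement of the Chern number, relying on particle-hole symmetry. They left the extension to more bands as an open question.

Several other routes to the winding numbers are known. One can locate the band touchings along a family of drives and measure their charges [6–8]. This extends to more bands if the crossing states can be resolved in the larger space. Band-inversion surfaces serve for Dirac-type models [9], and the Hopf invariant of Floquet modes for two bands [10]. A Středa formula relates the winding numbers to magnetic responses [11]. The micromotion area of a two-band model gives them exactly at dispersionless points and serves as a proxy elsewhere [12]. The multiband generalizations of the quench invariant [13,14] and of the static Hopf insulator [15] use winding numbers of full $N\times N$ matrices. To our knowledge, none of these works provides a Hopf map for a general multiband drive.

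Here we construct such a map from the scattering of a two-component probe. This removes both the restriction to two bands and the need for flattening. We borrow the chopped and repeated drive from Ref. [7] and use standard discrete-time scattering theory [16]. At full coupling, our scattering matrix is the symplectic reduction of a unitary matrix, which is known to preserve odd K-theory classes [17]. Reflection from an edge is an established source of invariants [18], and higher-degree Levinson theorems relate Chern numbers to windings of scattering data [19]. What we add is that two bulk ports turn any Floquet winding number into one link, that weak coupling closes the curves by itself, and that these resources are minimal.

*Model setting –* We consider a Bloch Hamiltonian $\mathcal H(\mathbf k,t)$ with $N\ge2$ orbitals and period $T$. Its evolution operator $U(\mathbf k,t)$ is taken to be smooth on $X=\mathbb T^2\times[0,T]$. Step drives are included after a reparametrization of time. We call $t=0$ and $t=T$ the faces of $X$.

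Let $\varepsilon$ lie in a quasienergy gap, at distance $\delta/T$ from the spectrum, so that $0<\delta\le\pi$. We rephase the evolution as

$$Y(\mathbf k,t)=e^{i(\varepsilon-\pi/T)t}\,U(\mathbf k,t).\tag{1}$$

On both faces, the eigenphases of $Y$ lie in $[-\pi+\delta,\pi-\delta]$.

In general, call a map $Y:X\to U(N)$ *gapped* if $-1$ is not an eigenvalue on either face. Joining each face to the identity by the principal powers $Y^s$, $0\le s\le1$, gives a closed map $\bar Y:\mathbb T^3\to U(N)$. The integer

$$W[Y]=\frac1{24\pi^2}\int_{\mathbb T^3}\mathrm{Tr}\,(\bar Y^\dagger d\bar Y)^3\tag{2}$$

is invariant under homotopies through gapped maps. For Eq. (1), the closure is the return map of Ref. [2] up to a scalar phase, which drops out of the integrand. Thus $W[Y]$ is the winding number $W_\varepsilon$ of the gap. The closure serves only to define $W$ and is never implemented.

We now chop the drive at time $t$ and repeat that segment, so that each cycle applies $U(\mathbf k,t)$. Between cycles, a beam splitter couples two orbitals to two probe modes. Let $E$ be the $N\times2$ isometry onto these orbitals, and set

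$$\Pi=EE^\dagger,\qquad R=1-(1-r)\Pi,\qquad \tau=\sqrt{1-r^2},\qquad\gamma=\frac{1-r}{1+r},$$

where $0\le r<1$ is the reflection amplitude. In cycle $\ell$, the lattice amplitude $x_\ell$, the input $a_\ell$ and the output $b_\ell$ obey

$$x_{\ell+1}=U\,(Rx_\ell+\tau Ea_\ell),\qquad b_\ell=ra_\ell-\tau E^\dagger x_\ell .$$

We inject $a_\ell=e^{-i\ell\theta}a$, with a fixed unit spinor $a$ and $\theta=\pi+(\varepsilon-\pi/T)t$. Then $e^{i\theta}U=-Y$, and at $t=T$ the probe has quasienergy $\varepsilon$. The stationary output is $b_\ell=e^{-i\ell\theta}b$, where

$$b=Sa,\qquad S=r+\tau^2E^\dagger Y(1+RY)^{-1}E .\tag{3}$$

The measured quantity is the polarization $\mathbf n(\mathbf k,t)=b^\dagger\boldsymbol\sigma b$. We write $\mathbf n_0=a^\dagger\boldsymbol\sigma a$ for that of the input.

A *dark resonance* is a vector $v\neq0$ that satisfies, at some point of $X$,

$$Yv=-v,\qquad E^\dagger v=0.\tag{4}$$

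It is resonant with the probe but has no weight on either port. Our main result is the following.

**Theorem 1.** *Let $Y:X\to U(N)$ be smooth, with eigenphases in $[-\pi+\delta,\pi-\delta]$ on both faces and with no dark resonance. Take distinct points $\mathbf m_1,\mathbf m_2$ of the Bloch sphere, at angles $\chi_1,\chi_2$ from $\mathbf n_0$, and a coupling such that*

$$\beta\equiv2\arctan\!\big[\gamma\cot(\delta/2)\big]<\tfrac12\min(\chi_1,\chi_2).\tag{5}$$

*Then $\mathbf n$ is smooth and lies within the angle $2\beta$ of $\mathbf n_0$ on both faces. Contracting the faces to $\mathbf n_0$ inside this cap gives a map $\mathbb T^3\to S^2$ with a Hopf invariant $H$. If $\mathbf m_1,\mathbf m_2$ are regular values, their preimages are closed, null-homologous curves in the interior of $X$, with a linking number $L$. These invariants satisfy*

$$H=L=W[Y].\tag{6}$$

The proof is given in Supplementary Sections A and B. Its mechanism is visible in the Cayley transform $\mathcal C(Y)=(1-Y)(1+Y)^{-1}$. Away from resonances,

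$$\mathcal C(S)=\gamma\,E^\dagger\mathcal C(Y)E.\tag{7}$$

Compressing $\mathcal C(Y)$ onto two orbitals preserves the winding number, although compressing $Y$ itself would not even preserve unitarity. Lowering $\gamma$ then pushes $S$ towards the identity on the faces, which does the work of the return map. The chopped drives with $0<t<T$ need not have any gap.

For $N=2$ there are no dark resonances, and $r=0$ gives $S=Y$. If the drive has already been closed by a return map, we may take $\delta=\pi$ and $\beta=0$. Equation (6) then reduces to the result of Ref. [5]. For larger $N$, the condition on dark resonances excludes no topological phase.

**Theorem 2.** *For any smooth $Y$, the set of constant matrices $V\in U(N)$ for which $VY$ has a dark resonance is closed and has measure zero. If the eigenphases of $V$ lie in $[-\eta,\eta]$ with $\eta<\delta$, then $W[VY]=W[Y]$, and $VY$ satisfies the gap condition of Theorem 1 with $\delta-\eta$ in place of $\delta$.*

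Physically, $V$ is a kick within the unit cell, applied once per cycle. Almost every weak kick therefore makes Eq. (6) valid, for every drive and every gap. The reason is that Eq. (4) has codimension five in $U(N)$, whereas $X$ has dimension three (Section C).

A solvable case illustrates the result. Let $\mathcal H=\omega\,uu^\dagger$, with $\omega=2\pi/T$ and a normalized $N$-component Bloch state $u(\mathbf k)$. All quasienergies vanish, and the winding number equals the Chern number of $u$ up to a fixed sign [2]. At $\varepsilon=\pi/T$, there is no dark resonance precisely when $\phi=E^\dagger u$ is nowhere zero. Equation (7) gives

$$S=1+(e^{-i\xi}-1)\frac{\phi\phi^\dagger}{|\phi|^2},\qquad \tan\frac\xi2=\gamma|\phi|^2\tan\frac{\omega t}2,$$

where $\xi$ increases from $0$ to $2\pi$. This is a two-band drive of the same form, built on $\phi$. Since $E^\dagger$ maps the line bundle of $u$ isomorphically onto that of $\phi$, the two windings agree.

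*Experimental Scheme –* The simplest choice is to feed both ports equally, $a=(1,1)^{\mathsf T}/\sqrt2$, and to take the two poles as $\mathbf m_{1,2}$. Condition (5) becomes

$$\gamma<(\sqrt2-1)\tan(\delta/2).\tag{8}$$

The two curves are then the nodal lines of the two output components. They are located by the output intensities and oriented by the vortices of the relative phase. *Their linking number is $W_\varepsilon$.* The only spectral input is a quasienergy in the gap and a lower bound on $\delta$. The other gaps are reached by changing $\varepsilon$.

The stationary output is approached from an empty lattice, and the link tolerates imperfections (Section C). Let $\kappa>0$ be the minimum over $X$ of the smallest singular value of $1+RY$, and let $\mu=\min_j\sin(\chi_j/2-\beta)$. The linking number is unchanged if $Y$ is replaced by any smooth $Y'$, unitary or not, with

$$\max_X\|Y'-Y\|<\min\Big(\frac\kappa2,\ \frac{\mu\kappa^2}{2\tau^2}\Big).\tag{9}$$

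This covers calibration errors and uniform loss, $Y'=\rho Y$ with $\rho<1$.

Two variants may be convenient. First, chopping can be replaced by a ramp of the drive strength. Let $U_\lambda$ be generated by $\lambda\mathcal H$, and use $e^{i(\varepsilon T-\pi)\lambda}U_\lambda(\mathbf k,T)$ with $0\le\lambda\le1$. This family and Eq. (1) are both homotopic, through gapped maps, to $e^{i(\varepsilon T-\pi)\lambda}U_\lambda(\mathbf k,\lambda T)$. They therefore have the same winding number.

Second, the beam splitter can be applied in the data analysis. For $\rho<1$,

$$E^\dagger\mathcal C(\rho Y)E=1+2\sum_{\ell\ge1}(-\rho)^\ell E^\dagger Y^\ell E .$$

By Eqs. (7) and (9), the complex $2\times2$ return amplitudes $E^\dagger U^\ell E$ thus determine the link, when $\rho$ is chosen close to one.

It is natural to ask whether a simpler scheme could work. The following statements, proved in Section D, exclude three simplifications.

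**Theorem 3.**

*(a) One port is not enough. For every drive and every unit vector $e$, there is a drive with the same amplitudes $e^\dagger U(\mathbf k,t)^\ell e$ for all $\mathbf k$, $\ell$ and $t\in[0,T]$, and with the opposite $W_\varepsilon$.*

*(b) The unmodified drive is not enough if at most $N-2$ orbitals are accessible. For every integer $w$, there is then a drive with winding number $W_\varepsilon+w$, the same Floquet operator, and the same amplitudes between accessible orbitals at all pairs of times.*

*(c) The exceptional set cannot be thinner. Let $N\ge3$, and let $Z\subset U(N)\setminus\{1\}$ be a closed finite union of submanifolds of codimension at least six, possibly empty. No continuous $f:U(N)\setminus Z\to S^2$ gives $f\circ U$ the Hopf invariant $W[U]$ for all smooth $U$ that avoid $Z$ and equal the identity on both faces.*

*Conclusion and Discussion –* The winding numbers of a two-dimensional Floquet insulator are Hopf invariants for any number of bands. Each is carried by one link in the polarization of a two-component probe, obtained from the dispersive drive as it stands. This settles the many-band question raised in Ref. [5]. Theorem 3(c) also shows what is special about two bands: only there can the Hopf map be defined on the whole unitary group. For more bands it must be singular somewhere, but codimension five is thin enough for generic drives, and generic paths between them, to avoid the singularities.

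The reduction is not specific to two dimensions. In $2q$ dimensions, $q+1$ ports suffice, and the output spinor has degree $\pm q!$ times the winding number (Section E).

Our results concern noninteracting particles and an idealized instantaneous coupler. The resolution required is set by $\kappa$, which is small when a resonant state has little weight on the ports. We have proved that $\kappa$ is generically positive, but have not bounded its typical size.

## Supplementary Material

### A. Scattering Matrix and Winding Number Correspondence

Let $Y$ be gapped and free of dark resonances. We prove that $S$ is a smooth gapped map into $U(2)$ with $W[S]=W[Y]$. The idea is to attach ports to all orbitals and then switch off all but two. For $0\le s\le1$, define

$$G=(1-s)\sqrt\gamma\,\Pi+s,\qquad D_G=1+Y+G^2(1-Y),\qquad S_G=1-2G(1-Y)D_G^{-1}G.$$

*Invertibility.* For any $v$, put $v'=(1-Y)v$. Unitarity of $Y$ gives $\mathrm{Re}\langle v',(1+Y)v\rangle=0$, so

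$$\mathrm{Re}\langle v',D_Gv\rangle=\|Gv'\|^2.\tag{S1}$$

If $D_Gv=0$, then $Gv'=0$ and hence $(1+Y)v=0$. It follows that $v'=2v$ and $Gv=0$. For $s>0$ the matrix $G$ is invertible, so $v=0$. For $s=0$, a nonzero $v$ would be a dark resonance. Thus $S_G$ is smooth on $X\times[0,1]$.

*Unitarity.* Given $c\in\mathbb C^N$, let $v=D_G^{-1}Gc$, so that $S_Gc=c-2Gv'$. By Eq. (S1),

$$\|S_Gc\|^2=\|c\|^2-4\,\mathrm{Re}\langle v',Gc\rangle+4\|Gv'\|^2=\|c\|^2.$$

*Gap on the faces.* Wherever $1+Y$ is invertible, $D_G=[1+G^2\mathcal C(Y)](1+Y)$. With the anti-Hermitian matrix $K=G\,\mathcal C(Y)G$, this gives

$$S_G=1-2K(1+K)^{-1}=(1-K)(1+K)^{-1}.\tag{S2}$$

Hence $1+S_G=2(1+K)^{-1}$ is invertible, and $S_G$ is gapped for every $s$.

*End points.* At $s=1$ we have $D_G=2$ and $S_G=Y$. At $s=0$, the matrix $S_G$ is the identity on $\ker E^\dagger$ and preserves the range of $E$. Moreover, $D_G=(1+\gamma\Pi)(1+RY)$, which shows that $1+RY$ is invertible. Put $J=(1+RY)^{-1}E$. Using $2\gamma/(1+\gamma)=1-r$, we find

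$$E^\dagger S_GE=1-(1-r)E^\dagger(1-Y)J .$$

The identity $E^\dagger(1+RY)J=1$ reads $E^\dagger J=1-rE^\dagger YJ$. Substituting it gives $E^\dagger S_GE=r+\tau^2E^\dagger YJ=S$.

Thus $S_G$ is a homotopy through gapped maps from $S\oplus1$ to $Y$, and

$$W[S]=W[Y].\tag{S3}$$

At $s=0$, Eq. (S2) is Eq. (7). This algebraic identity also holds with $\rho Y$ in place of $Y$ for $\rho<1$, since all the inverses exist. On the faces, $\|\mathcal C(Y)\|\le\cot(\delta/2)$. The eigenphases of $S$ there consequently lie in $[-\beta,\beta]$.

### B. Hopf Invariant and Linking Number

*Behavior on the faces.* Equation (5) implies $\beta<\pi/2$. On the faces, $\mathrm{Re}\langle a,S^sa\rangle\ge\cos\beta$ for $0\le s\le1$. So $S^sa$ lies within distance $\beta$ of $a$ on the unit sphere $S^3$, and its polarization lies within $2\beta$ of $\mathbf n_0$.

Let $c_j$ be a unit spinor with polarization $-\mathbf m_j$, and put $f_j(\psi)=c_j^\dagger\psi$. Choose its phase so that $f_j(a)=\sin(\chi_j/2)$. The distance from $c_j$ to $a$ is then $\pi/2-\chi_j/2$. The triangle inequality gives, on the faces,

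$$\mathrm{Re}\,f_j(S^sa)\ge\sin(\chi_j/2-\beta)\ge\mu>0.\tag{S4}$$

*Hopf invariant.* The map $\psi=\bar Sa:\mathbb T^3\to S^3$ is a spinor lift of the closed polarization map. Other contractions inside the cap are homotopic to this one, because the cap is contractible. The Hopf invariant is therefore

$$H=-\frac1{4\pi^2}\int\psi^\dagger d\psi\wedge d\psi^\dagger\wedge d\psi=\deg\psi,$$

since the integrand is the normalized volume form of $S^3$.

On $SU(2)$, the pullback of this form under $g\mapsto ga$ equals $\mathrm{Tr}(g^\dagger dg)^3/24\pi^2$. This is the two-band identity of Ref. [5]. Both forms extend to closed forms on $U(2)$, and restriction to $SU(2)$ is an isomorphism on third cohomology. They therefore define the same class on $U(2)$. With Eq. (S3), we obtain

$$H=\deg\psi=W[S]=W[Y].$$

*Linking number.* For later use, let $b:X\to\mathbb C^2\setminus\{0\}$ be any smooth map whose values on the faces lie in the convex cone

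$$\Omega=\{\mathrm{Re}f_1>0,\ \mathrm{Re}f_2>0\}.$$

Contract the faces to $a$ inside $\Omega$ and normalize, to obtain $\psi:\mathbb T^3\to S^3$. By convexity, $\deg\psi$ does not depend on the contraction. For $b=Sa$, Eq. (S4) shows that $\bar Sa$ is such a closure.

The preimage of $\mathbf m_j$ is $\Gamma_j=\{f_j(b)=0\}$, which avoids the faces. For a regular value it is a closed curve, possibly with several components. We orient it so that $\arg f_j(b)$ winds around it in the right-handed sense.

For generic $\varphi\in(\pi/2,3\pi/2)$, the set

$$\Sigma=\{f_1(b)\in e^{i\varphi}[0,\infty)\}$$

is a compact surface in the interior of $X$. It has boundary $\Gamma_1$ and is transverse to $\Gamma_2$. Hence $\Gamma_1$ is null-homologous, and the same argument applies to $\Gamma_2$. By definition, $L$ is the signed number of points in $\Sigma\cap\Gamma_2$.

These points are exactly the preimages under $\psi$ of the unique unit spinor with $f_2=0$ and $\arg f_1=\varphi$. The closure contributes none, because it stays in $\Omega$. Near that spinor, $(\arg f_1,\mathrm{Re}f_2,\mathrm{Im}f_2)$ is a positively oriented chart of $S^3$. The intersection signs are therefore the local degrees, and $L=\deg\psi$. This proves Theorem 1. ∎

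### C. Experimental Scheme

*Proof of Theorem 2.* For $N=2$ there are no dark resonances. For $N\ge3$, consider

$$\mathcal B=\{([v],g):\ [v]\in\mathbb P(\ker E^\dagger),\ g\in U(N),\ gv=-v\}.$$

This is a bundle over $\mathbb{CP}^{N-3}$ with fiber $U(N-1)$. It is a compact manifold of dimension

$$2(N-3)+(N-1)^2=N^2-5.$$

The matrices $V$ for which $VY$ has a dark resonance form the image of the smooth map

$$\mathcal B\times X\to U(N),\qquad (([v],g),p)\mapsto g\,Y(p)^\dagger .$$

The domain is compact and has dimension $N^2-2<N^2$. The image is therefore closed and has measure zero.

A unitary has eigenphases in $[-\alpha,\alpha]$, with $\alpha<\pi$, exactly when it moves every unit vector by a spherical distance of at most $\alpha$. By the triangle inequality, the eigenphases of $V^sY$ on the faces have modulus at most $\pi-\delta+\eta<\pi$. So $V^sY$ is a homotopy through gapped maps, and the stated gap bound holds. ∎

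*Approach to the stationary state.* Fix $(\mathbf k,t)$. Let $\mathcal D$ be the span of all eigenvectors of $U$ that are annihilated by $E^\dagger$. Its orthogonal complement contains the range of $E$ and is invariant under $U$ and $R$. Both the stationary amplitude and the amplitude grown from an empty lattice lie in $\mathcal D^\perp$. Their difference evolves with $UR$.

Suppose that $URv=zv$ with $|z|=1$ and $v\in\mathcal D^\perp$. Then $\|Rv\|=\|v\|$, which forces $E^\dagger v=0$ and hence $Uv=zv$. So $v\in\mathcal D$, and $v=0$. The contraction $UR$ thus has spectral radius below one on $\mathcal D^\perp$, and the transient decays.

*Error bound.* Let $S'$ be given by Eq. (3) with $Y'$ in place of $Y$. Since $Y(1+RY)^{-1}=(1+YR)^{-1}Y$,

$$S'-S=\tau^2E^\dagger(1+YR)^{-1}(Y'-Y)(1+RY')^{-1}E .$$

The matrices $1+YR$ and $1+RY$ are unitarily equivalent. If $\|Y'-Y\|\le\Delta\le\kappa/2$, we therefore have $\|S'-S\|\le2\tau^2\Delta/\kappa^2$.

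Under Eq. (9), it follows that $\|S'a-Sa\|<\mu\le1$. The straight-line homotopy from $Sa$ to $S'a$ never vanishes, and by Eq. (S4) it stays in $\Omega$ on the faces. It preserves the degree. By Section B, the linking number of regular preimages is unchanged.

### D. Minimality of the Scheme

*Proof of Theorem 3(a).* Choose a basis in which $e$ is real, and let $\tilde U(\mathbf k,t)=U(\mathbf k,t)^{\mathsf T}$ for $0\le t\le T$. This evolution is generated by the Hermitian Hamiltonian $(U^\dagger\mathcal HU)^{\mathsf T}$, extended periodically. It has the same eigenvalues as $U$, and $e^\dagger\tilde U^\ell e=e^\dagger U^\ell e$.

Its closure is $\bar Y^{\mathsf T}$, and

$$(\bar Y^{\mathsf T})^{-1}d\bar Y^{\mathsf T}=(d\bar Y\,\bar Y^{-1})^{\mathsf T}.$$

Transposition reverses the order of the three one-forms in Eq. (2). This is an odd permutation, so $W$ changes sign. ∎

*Proof of Theorem 3(b).* The perfect-transfer drive of Ref. [2] is a two-band evolution that equals the identity at $t=0$ and $t=T$ and has winding number $\pm1$. Let $Q$ be a suitable integer power of it, acting on two inaccessible orbitals, so that $W[Q]=w$.

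Define $\tilde U=QU$, generated by $Q\mathcal HQ^\dagger+i(\partial_tQ)Q^\dagger$. This Hamiltonian has finite range whenever $\mathcal H$ does. The Floquet operator is unchanged. Since Eq. (2) is additive under pointwise products, the winding number is $W_\varepsilon+w$.

The two-time propagator becomes $Q(t)U(t,t')Q(t')^\dagger$. As $Q$ is the identity on the accessible orbitals, all amplitudes between them are unchanged. The same holds for detection in these orbitals after the preparation of an arbitrary state at $t=0$. ∎

Chopping escapes this obstruction because $(QU)^\ell$ differs in general from $QU^\ell$.

*Proof of Theorem 3(c).* We use the standard facts that $\pi_3(U(N))=\mathbb Z$, $\pi_4(S^3)=\mathbb Z_2$, and $\pi_4(U(N))=0$ for $N\ge3$ [20]. Suppose that $f$ exists.

Choose a smooth map $j:S^3\to U(N)$ of winding number one, sending the base point to the identity. By general position, we may assume that it avoids $Z$. Precompose it with a degree-one map $\mathbb T^3\to S^3$ that sends the slice $t=0$ to the base point. The hypothesis on $f$ then shows that $f\circ j$ has Hopf invariant one. It is therefore homotopic to the Hopf fibration, which induces an isomorphism $\pi_4(S^3)\to\pi_4(S^2)$.

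Let $h:S^4\to S^3$ generate $\pi_4(S^3)$. By the above, $f\circ j\circ h$ is not null-homotopic. On the other hand, $j\circ h$ extends over a five-dimensional ball in $U(N)$. Since $Z$ has codimension at least six, the extension can be moved off $Z$ with its boundary fixed. Composing with $f$ gives a null-homotopy of $f\circ j\circ h$, a contradiction. ∎

The polarization defined by Eq. (3) is continuous outside the image of $\mathcal B$ in $U(N)$. It thus attains the largest codimension, five, that this argument allows.

### E. Higher Dimensions

Let the Brillouin zone have dimension $2q$, let $N\ge q+1$, and use $q+1$ ports. Define $W$ by the integral of $\mathrm{Tr}(\bar Y^\dagger d\bar Y)^{2q+1}$, normalized to $\pm1$ on a generator of $\pi_{2q+1}(U(N))$.

Section A uses neither the dimension of $X$ nor the number of ports, so $W[S]=W[Y]$ still holds. For $N>q+1$, the manifold $\mathcal B$ has dimension $N^2-(2q+3)$, while $X$ has dimension $2q+1$. Theorem 2 therefore holds as well.

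The trace form and the pullback of the volume form of $S^{2q+1}$ under $g\mapsto ga$ both represent primitive classes in $H^{2q+1}(U(q+1);\mathbb R)$. The primitive classes of this degree form a line [20], so the two are proportional. By Bott's results $\pi_{2q}(U(q))=\mathbb Z_{q!}$ and $\pi_{2q}(U(q+1))=0$ [20], the exact sequence of the fibration $U(q)\to U(q+1)\to S^{2q+1}$ shows that a generator of $\pi_{2q+1}(U(q+1))$ has degree $\pm q!$ on the sphere. Hence

$$\deg(\bar Sa)=\pm q!\,W[Y],$$

with a sign that depends only on $q$ and the orientation conventions. ∎
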